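# Minimum Defining Sets of Multi-State Characters and the Threshold for the Semple–Steel Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** A set of characters *defines* a phylogenetic tree if that tree is its only perfect phylogeny. Semple and Steel showed that defining a binary tree on $n$ taxa takes at least $\lceil (n-3)/(r-1)\rceil$ characters with at most $r$ states. Bordewich and Semple showed that every tree attains this bound once $n$ reaches a threshold $n_r$. Li and Long recently proved that $n_r=O(r\log r)$ and conjectured that $n_r=3r+1$ for all $r\ge4$. We prove this conjecture. We derive a local condition on an edge coloring of a tree that forces the corresponding characters to define it, and we give an algorithm that meets this condition with color classes of equal size, up to rounding. It follows that for every $k\ge4$, every binary tree is defined by $k$ characters with at most $\lceil (n-3)/k\rceil+1$ states each, which is optimal. We also determine, for every binary tree and every $r$, the minimum number of $r$-state characters that define it.

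## 1 Introduction

Character-based phylogenetics infers a tree from the *states* that a set of *taxa* exhibit for a collection of *characters*. If each state arises only once during evolution, the true tree is a *perfect phylogeny* for the data. The data may admit other perfect phylogenies as well, and deciding whether a given one is unique is NP-hard [6].

Here we ask how little data can make a tree unique. Given a binary tree $T$ on $n$ taxa, how many characters with at most $r$ states are needed so that $T$ is their only perfect phylogeny?

The answer is well understood at the two extremes. With two states, one needs a separate character for each of the $n-3$ internal edges [3]. With no limit on the number of states, Semple and Steel [12] showed that five characters suffice, and Huber, Moulton and Steel [8] reduced this to four. Huber, Linz, Moulton and Semple [7] showed that three characters suffice exactly when the tree avoids an internal subtree called the snowflake.

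Between these extremes, Semple and Steel [12] gave the lower bound $\lceil (n-3)/(r-1)\rceil$. Bordewich and Semple [2] proved that there is a least $n_r$ such that every binary tree with $n\ge n_r$ taxa attains this bound, and that $n_4=13$. Long and Wang [10] obtained $n_3=8$ and $n_5=16$. The best general result is due to Li and Long [9], who combined quartet certificates with the Hajnal–Szemerédi theorem to prove
$$3r+1\;\le\; n_r\;\le\;\lceil 64(r-1)\log_2(r+1)\rceil+3\qquad(r\ge4).$$
They conjectured that the lower bound is exact and is achieved by an explicit construction. They also posed the weaker bound $n_r=O(r)$ as an open target.

**Contributions.** We prove the conjecture of Li and Long, including its constructive part. More generally, we determine the minimum number of $r$-state characters that define any given binary tree, and the maximum of this number over all trees on $n$ taxa.

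As in [8,12], our characters come from edge colorings of the tree. To prove uniqueness we use the *descendant sets* that El-Kebir, Satas, Oesper and Raphael [4] introduced for deconvolving mixtures of multi-state perfect phylogenies. Their observation is that the subtree below a state is a union of states of the same character, so an unknown tree can be constrained by constraining these unions. We apply it to a hypothetical second perfect phylogeny and show that a lowest state must consist of two sibling taxa. This gives a local condition for uniqueness (Theorem 1) that is flexible enough to allow exactly balanced colorings (Theorem 3).

## 2 The Minimum Defining Set Problem

Let $X$ be a set of $n\ge4$ taxa. A *phylogenetic tree* on $X$ is an unrooted tree whose leaves are the taxa and whose internal vertices have degree at least three. It is *binary* if all these degrees equal three. A *cherry* is a pair of leaves with a common neighbor.

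A *character* is a partition of $X$ into *states*. It is an *$r$-state character* if it has at most $r$ states, where $r\ge2$. We write $T[S]$ for the smallest subtree of $T$ that contains $S\subseteq X$. A character is *convex* on $T$ if the subtrees $T[S]$ of its states are pairwise vertex-disjoint. A tree is a *perfect phylogeny* for a set of characters if all of them are convex on it. The set *defines* $T$ if $T$ is its only perfect phylogeny.

Convexity is preserved when we restrict the tree and the character to a subset of the taxa, and when we refine the tree. A non-binary tree has several binary refinements. Hence, to show that a set of characters defines a binary tree, it suffices to rule out other binary trees.

**Problem 1 (Minimum Defining Set Problem (MDSP)).** Given a binary phylogenetic tree $T$ and an integer $r\ge2$, find the smallest number $c_r(T)$ of $r$-state characters that define $T$.

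Deleting the leaves of $T$ gives its *internal tree* $H$, which has $m=n-3$ edges. A vertex is *cubic* if it has degree three in $H$. The *core* is the subgraph of $H$ induced by the cubic vertices.

By a *coloring* we always mean an edge coloring in which edges that share a vertex have different colors. The *palette* of a vertex is the set of colors on its edges. Given a coloring of $T$ and a color $c$, delete the edges of color $c$, and let $\chi_c$ be the partition of the taxa according to the remaining components. Every internal vertex keeps at least two of its edges, so each component is either a single leaf or a subtree whose ends are all taxa. This gives the following.

**Observation 1.** The components are exactly the subtrees $T[S]$ with $S\in\chi_c$. Thus $\chi_c$ is convex on $T$, and its number of states is one more than the number of edges of color $c$. The set $\{x\}$ is a state of $\chi_c$ if and only if the pendant edge at $x$ has color $c$.

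We extend a coloring of $H$ to $T$ by giving each pendant edge a *private* color that is used nowhere else. The character of a private color is convex on every tree, so we omit it. A coloring of $H$ with $k$ colors, each used at most $r-1$ times, therefore gives $k$ characters with at most $r$ states.

Conversely, every defining set gives a coloring. A character *distinguishes* an edge if the two ends of the edge lie in the subtrees of two different states.

**Lemma 1 (Semple and Steel [12]).** If $k$ $r$-state characters define $T$, then $H$ has a coloring by these characters in which every edge is distinguished by its color and every color is used at most $r-1$ times. In particular,
$$c_r(T)\ \ge\ \lceil m/(r-1)\rceil. \tag{SSB}$$

## 3 Combinatorial Characterization of the MDSP

We now ask when the characters of a coloring define $T$. We recall the two-state case, derive a sufficient condition for any number of states, and then give an exact characterization for three characters. All proofs are in the Supplementary Methods.

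### 3.1 Two-State Characters

Let $T'$ be any perfect phylogeny for the characters, and root it at a leaf $\rho$. For a state $S$ that does not contain $\rho$, let $\overline S$ be the set of taxa at or below the top vertex of $T'[S]$.

For a two-state character we have $\overline S=S$. The character therefore forces an edge of $T'$ that separates $S$ from the other taxa. If all internal edges of $T$ have different colors, then every edge of $T$ is forced in this way, and $T'=T$.

### 3.2 Multi-State Characters

With more states, $\overline S$ may be larger than $S$. Following [4], we define the *descendant set* $D(S)$ to consist of $S$ and the states of the same character whose subtrees lie below the top vertex of $T'[S]$. Any other state of this character that meets $\overline S$ avoids that vertex, and so lies below it. Hence
$$\overline S=\bigcup_{S'\in D(S)}S'.$$

The descendant sets depend on the unknown tree $T'$, but one of them can always be determined. Among all states of all characters that have at least two taxa and do not contain $\rho$, call $S$ a *lowest state* if $|\overline S|$ is minimum.

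**Lemma 2.** Let $T$ be a binary tree with a coloring of all its edges, and let $T'$ be a binary perfect phylogeny for the characters $\chi_c$. Then a lowest state $S$ exists. If $S\in\chi_c$, then:

1. $D(S)=\{S\}$, and $S=\{x,y\}$ is a cherry of $T'$;
2. the path from $x$ to $y$ in $T$ alternates between two colors and has an odd number of inner vertices;
3. the third edge at each of these inner vertices has color $c$.

So $S$ is also a cherry of $T$, unless three consecutive vertices of $T$ have the same palette. This leads to the *Palette Condition*.

> **(PC)** Let $u,v,w$ be a path of internal vertices with equal palettes, and let $a,b$ be the colors of $uv$ and $vw$. Then each of $u,v,w$ is joined to a leaf by a path that uses neither $a$ nor $b$.

**Theorem 1.** If a coloring of a binary tree $T$ satisfies (PC), then its characters define $T$.

A vertex that is not cubic has a private color in its palette. A coloring of $H$ therefore satisfies (PC) whenever no path of three cubic vertices has equal palettes.

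### 3.3 The MDSP with Three Characters

With only three colors, all cubic vertices have the same palette. Here the relevant property is the *Core Condition*.

> **(CC)** No connected component of the core has edges of three different colors.

**Theorem 2.** Let $k\le3$. Then $c_r(T)\le k$ if and only if $H$ has a coloring with at most $k$ colors that satisfies (CC) and uses each color at most $r-1$ times.

A snowflake is a vertex of degree three in the core, together with the surrounding edges. It violates (CC) in every coloring. Theorem 2 thus extends the characterization in [7] to a bounded number of states.

## 4 Algorithm for the MDSP

A coloring with $k$ colors is *equitable* if the sizes of its $k$ color classes differ by at most one. In this section $F$ is a forest with maximum degree at most three, and *cubic* refers to degrees in $F$.

The main case is $k=4$. Here we make the palettes of any two adjacent cubic vertices different. Colorings that distinguish neighbors by their palettes have been studied before [13], but we also need exact balance.

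Suppose that $F$ is a tree rooted at a leaf. For an edge $e$, let $F_e$ consist of $e$ and all edges below it, and let $s(e)$ be the number of these edges. The algorithm works from the top down and passes a *request* $(h,\mu,A)$ to each edge. The color $h$ is the color of the edge, the color $\mu$ is required at its lower end, and $A$ is the set of colors to be used one extra time. Requests satisfy the following invariant.

**Invariant 1.** For the request $(h,\mu,A)$ at $e$, it holds that (1) $h\ne\mu$; (2) $|A|=s(e)\bmod 4$; (3) $h\in A$ if $A\neq\emptyset$; and (4) $\mu\in A$ if $|A|=3$.

A coloring of $F_e$ with four colors *meets* the request if:

- $e$ has color $h$;
- each color in $A$ is used $\lfloor s(e)/4\rfloor+1$ times, and each other color is used $\lfloor s(e)/4\rfloor$ times;
- the lower end of $e$, if cubic, has $\mu$ in its palette;
- adjacent cubic vertices at or below the lower end of $e$ have different palettes.

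**Lemma 3.** Every request that satisfies Invariant 1 can be met, in time $O(s(e))$.

For $k>4$, we remove one color class at a time. Choosing each removed class to be an induced matching keeps it from creating three consecutive equal palettes.

**Theorem 3.** For every $k\ge4$, every forest with $m$ edges and maximum degree at most three has an equitable coloring with $k$ colors in which no path of three cubic vertices has equal palettes. It can be computed in time $O(km)$.

## 5 Results

Combining the previous two sections solves the MDSP for every tree.

**Theorem 4.** Let $T$ be a binary phylogenetic tree on $n\ge4$ taxa.

1. For every $k\ge4$, the tree $T$ is defined by at most $k$ characters with at most $\lceil (n-3)/k\rceil+1$ states each. These characters can be constructed in time $O(kn)$.
2. If $n\ge3r+1$, then $c_r(T)=\lceil (n-3)/(r-1)\rceil$.
3. If $n\le3r$, then $c_r(T)$ is the least $k\le3$ for which the coloring in Theorem 2 exists, and $c_r(T)=4$ if there is no such $k$. This value can be computed in polynomial time.

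By (SSB), the number of states in part 1 is optimal for every tree and every $k$. For $k=4$, this shows that the four characters of [8] can be replaced by four characters with at most $\lceil (n-3)/4\rceil+1$ states each.

Let $d_r(n)$ be the maximum of $c_r(T)$ over all binary trees on $n$ taxa. The threshold $n_r$ is the least $N$ such that $d_r(n)=\lceil (n-3)/(r-1)\rceil$ for all $n\ge N$.

**Theorem 5.** For all $r\ge2$ and $n\ge4$,
$$d_r(n)=\max\left\{\left\lceil\frac{n-3}{r-1}\right\rceil,\ g(n)\right\},\qquad
g(n)=\begin{cases}1,&n=4,\\ 2,&n=5,\\ 3,&6\le n\le 11,\\ 4,&n\ge12.\end{cases}$$
In particular, $n_r=3r+1$ for every $r\ge4$.

The formula agrees with the known values $n_3=8$, $n_4=13$ and $n_5=16$ [2,10]. For an alphabet of $20$ amino acids it gives $n_{20}=61$, whereas the upper bound of [9] exceeds $5{,}000$.

## 6 Discussion

We have determined how many $r$-state characters are needed to define a binary tree. As soon as the counting bound (SSB) allows four characters, it is exact for every tree. The shape of the tree matters only below that point, where Theorem 2 describes its effect.

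Several questions remain. We have shown that (PC) is sufficient, but we have not characterized all defining colorings with four or more colors. Our proof does not use quartet closure rules, so it does not address the question in [9] of whether optimal character sets can be certified by semidyadic closure. One could also ask for analogous results when characters have different limits on their numbers of states, or when non-binary trees are to be identified in the sense of [1].

## A Supplementary Methods

Statements are numbered as in the main text.

### A.1 The Minimum Defining Set Problem

**Proof of Lemma 1.** If no character distinguishes an internal edge, then contracting that edge keeps all characters convex and gives a second perfect phylogeny. So we can color each internal edge by a character that distinguishes it.

Fix a character. An edge that it distinguishes lies in none of its state subtrees. An internal vertex in a state subtree has at least two of its three edges in that subtree, because the ends of the subtree are taxa. Hence the edges distinguished by the character form a matching. After contracting the state subtrees, these edges form a forest on at most $r$ vertices, so there are at most $r-1$ of them. ∎

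### A.2 Combinatorial Characterization of the MDSP

**Proof of Lemma 2.** Take an internal edge of $T$. Its ends lie in the subtrees of two different states of its color. Both states have at least two taxa, and one of them avoids $\rho$. So a lowest state exists.

Let $S\in\chi_c$ be a lowest state, and let $o$ be the top vertex of $T'[S]$. For a taxon $x$, write $a(x)$ for the color of its pendant edge in $T$.

*Step 1: for distinct $x,y\in\overline S$, the path from $x$ to $y$ in $T$ uses only the colors $a(x)$ and $a(y)$.*

Let $g$ be a color on this path. Then $x$ and $y$ lie in different states $S_x$ and $S_y$ of $\chi_g$. Their subtrees in $T'$ are disjoint, so one of them, say $T'[S_x]$, avoids $o$. This subtree contains $x$, so it lies strictly below $o$. Thus $\rho\notin S_x$ and $\overline{S_x}\subsetneq\overline S$. Since $S$ is lowest, $S_x=\{x\}$, and Observation 1 gives $g=a(x)$.

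The path has at least two edges, and consecutive edges have different colors. Hence $a(x)\ne a(y)$, and the path alternates between these two colors. It therefore has an even number of edges and an odd number of inner vertices.

*Step 2: $|\overline S|=2$.*

Suppose that $x,y,z\in\overline S$ are distinct. By Step 1, the colors $a(x),a(y),a(z)$ are distinct. Let $v$ be the vertex of $T$ where the three paths between these taxa meet. Every color on the path from $v$ to $x$ lies in
$$\{a(x),a(y)\}\cap\{a(x),a(z)\}=\{a(x)\},$$
so this path is a single edge. The same holds for $y$ and $z$. Then $T$ has only three leaves, a contradiction.

It follows that $\overline S=S=\{x,y\}$. So $D(S)=\{S\}$, and $S$ is a cherry of $T'$. By Observation 1, the path $T[S]$ is an entire component of $T$ after the edges of color $c$ are deleted. The third edge at each of its inner vertices therefore has color $c$. ∎

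**Proof of Theorem 1.** We use induction on the number of leaves, allowing arbitrary colors on pendant edges. There is only one tree on three leaves, so let $n\ge4$.

Let $T'$ be a binary perfect phylogeny for the characters, and let $S=\{x,y\}\in\chi_c$ be a lowest state. Let $x,v_1,\dots,v_t,y$ be the path between $x$ and $y$ in $T$. By Lemma 2, $t$ is odd and the edges of this path have colors $a,b,a,\dots,b$ for some $a$ and $b$. Every $v_i$ has palette $\{a,b,c\}$.

*We claim that $t=1$.* Suppose that $t\ge3$. By (PC), each $v_i$ is joined to a leaf $z_i$ by a path that avoids $a$ and $b$. This path starts with the edge of color $c$ at $v_i$, so the taxa
$$x,\ z_1,\ \dots,\ z_t,\ y$$
are distinct.

The path in $T$ between two consecutive taxa of this sequence has exactly one edge of color $a$ or $b$, namely the corresponding edge of $T[S]$. If this edge has color $a$, the two taxa share a state of $\chi_b$. If it has color $b$, they share a state of $\chi_a$. The states of $\chi_a$ that arise in this way are pairwise different, since they are separated by edges of color $a$. In particular, $z_1$ and $z_2$ share a state $P$ of $\chi_a$, and they lie in different states of $\chi_b$.

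Follow the path from $z_1$ to $z_2$ in $T'$. Let $e$ be its first edge that leaves the subtree of the $\chi_b$-state of $z_1$. Then:

- $e$ has exactly one end in that subtree, so it lies in no state subtree of $\chi_b$;
- $e$ lies in $T'[P]$, so it lies in no other state subtree of $\chi_a$;
- $e$ is not the pendant edge at $x$ or at $y$, so it is not on the path between the cherry leaves $y$ and $x$.

Consequently, the closed walk in $T'$ that visits $x,z_1,\dots,z_t,y,x$ along shortest paths uses $e$ exactly once. This is impossible in a tree, which proves the claim.

So $\{x,y\}$ is a cherry of both trees. Delete $x$ and $y$ from each tree and call their former neighbor $z$. This gives binary trees $T_*$ and $T'_*$ on $n-1$ taxa. The tree $T_*$ inherits a coloring. This coloring satisfies (PC), because the remaining internal vertices keep their palettes and a path that ended at $x$ or $y$ can now end at $z$.

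Fix a color $g$. At least one of the pendant edges at $x$ and $y$ in $T$ does not have color $g$, say the one at $x$. The character of color $g$ on $T_*$ is then obtained from $\chi_g$ by deleting $y$ and renaming $x$ as $z$. The same operation turns $T'$ into $T'_*$, so this character is convex on $T'_*$.

By induction, $T'_*=T_*$, and hence $T'=T$. ∎

**Proof of Theorem 2.** $(\Leftarrow)$ We verify (PC). Let $u,v,w$ be a path with equal palettes $\{a,b,c\}$, where $uv$ and $vw$ have colors $a$ and $b$. All three vertices are cubic, so $uv$ and $vw$ lie in the core. By (CC), the edge of color $c$ at each of $u,v,w$ is not in the core. It therefore leads to an internal vertex that is not cubic, and that vertex has a pendant edge with a private color. These two edges form the required path. Theorem 1 and Observation 1 give $c_r(T)\le k$.

$(\Rightarrow)$ Take a defining set of at most $k$ characters and the coloring from Lemma 1. Suppose that (CC) fails. Then there are exactly three characters $\psi_1,\psi_2,\psi_3$, and some component of the core uses all three colors. This component contains a subtree $K$ with three edges of different colors. Indeed, either it has a vertex of degree three, or it is a path whose colors do not simply alternate. We construct a second perfect phylogeny.

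Each vertex $v$ of $K$ is cubic, so it has one edge of each color. Since $\psi_i$ distinguishes the edge of color $i$ at $v$, the vertex $v$ lies in a state subtree of $\psi_i$. This subtree contains exactly the other two edges at $v$.

Six edges leave $K$, each leading to a *branch* of $T$. Replacing each branch by a leaf gives a colored tree $T_0$ on six leaves. By the previous paragraph, two leaves of $T_0$ share a state of color $i$ exactly when their edges lie in the same state subtree of $\psi_i$. An edge of color $i$ that leaves $K$ lies in no state subtree of $\psi_i$.

Suppose that the three characters of $T_0$ are also convex on a binary tree $T_1\ne T_0$. Replace the leaves of $T_1$ by the original branches. A state of $\psi_i$ whose subtree avoided $K$ lies in one branch and keeps its subtree. A state whose subtree met $K$ keeps its pieces in the branches, and the subtree of the corresponding state in $T_1$ reconnects them. Different states remain disjoint. We obtain a perfect phylogeny different from $T$, a contradiction. It remains to exhibit $T_1$.

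*Case 1: $K$ is a star.* Let $x_{ij}$ be the leaf of $T_0$ that has pendant color $j$ and is attached to the outer end of the star edge of color $i$. For $\{i,j,l\}=\{1,2,3\}$, the non-singleton states of color $i$ are $\{x_{ij},x_{il}\}$ and $\{x_{jl},x_{lj}\}$. Let $T_1$ be the tree with the three cherries $\{x_{jl},x_{lj}\}$. Each character has one of its two non-singleton states as a cherry, so it is convex on $T_1$.

*Case 2: $K$ is a path $v_1v_2v_3v_4$ with colors $1,2,3$.* Name the leaves of $T_0$ as follows:

- $y_1,y_2$ at $v_1$, with pendant colors $2,3$;
- $y_3$ at $v_2$, with pendant color $3$;
- $y_4$ at $v_3$, with pendant color $1$;
- $y_5,y_6$ at $v_4$, with pendant colors $1,2$.

The non-singleton states of the three characters are
$$y_1y_2\mid y_3y_6,\qquad y_2y_3\mid y_4y_5,\qquad y_1y_4\mid y_5y_6.$$
Let $T_1$ be the caterpillar with leaves in the order $y_1,y_4,y_5,y_2,y_3,y_6$. Its cherries $\{y_3,y_6\}$ and $\{y_1,y_4\}$ make the first and third characters convex. Its middle edge separates the two states of the second. ∎

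### A.3 Algorithm for the MDSP

**Proof of Lemma 3.** We use induction on $s(e)$. Name the colors so that $h=1$, $\mu=2$ and $4\notin A$. By Invariant 1, the set $A$ is one of $\emptyset$, $\{1\}$, $\{1,2\}$, $\{1,3\}$ and $\{1,2,3\}$. Give $e$ color $1$, and let $v$ be its lower end.

*No edge below $v$.* Then $s(e)=1$ and $A=\{1\}$, so the request is met.

*One edge $f$ below $v$.* If $A=\emptyset$, pass the request $(2,3,\{2,3,4\})$ to $f$. Otherwise pass $(h_f,\mu_f,A\setminus\{1\})$, where $h_f\in A\setminus\{1\}$ if this set is nonempty, $h_f=2$ if it is empty, and $\mu_f$ is any color other than $h_f$. In both cases Invariant 1 holds and $f$ does not receive color $1$. Adding $e$ gives the required color counts. There is no palette requirement at $v$, since $v$ is not cubic.

*Two edges $f,f'$ below $v$.* Let $i=s(f)\bmod4$ and $j=s(f')\bmod4$, where we may assume $i\ge j$. Pass the request $(\alpha,\nu,A_f)$ to $f$ and the request $(\beta,\nu,A_{f'})$ to $f'$, as in the following table. Sets are written as strings of colors. Since $|A|=(1+i+j)\bmod4$, the table covers all cases.

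| $(i,j)$ | $A$ | $\alpha$ | $\beta$ | $\nu$ | $A_f$ | $A_{f'}$ |
|---|---|---|---|---|---|---|
| (0,0) | 1 | 2 | 3 | 4 | ∅ | ∅ |
| (1,0) | 12 | 2 | 3 | 4 | 2 | ∅ |
| (1,0) | 13 | 3 | 2 | 4 | 3 | ∅ |
| (2,0) | 123 | 2 | 3 | 4 | 23 | ∅ |
| (3,0) | ∅ | 2 | 3 | 4 | 234 | ∅ |
| (1,1) | 123 | 2 | 3 | 4 | 2 | 3 |
| (2,1) | ∅ | 2 | 3 | 4 | 24 | 3 |
| (3,1) | 1 | 2 | 3 | 4 | 124 | 3 |
| (2,2) | 1 | 2 | 3 | 4 | 24 | 13 |
| (3,2) | 12 | 2 | 3 | 4 | 124 | 23 |
| (3,2) | 13 | 2 | 3 | 4 | 234 | 13 |
| (3,3) | 123 | 2 | 4 | 3 | 123 | 234 |

Every row has the following three properties.

1. Both new requests satisfy Invariant 1, so they can be met by induction.
2. The colors $1,\alpha,\beta,\nu$ are distinct, and $2\in\{\alpha,\beta\}$. Thus the edges at $v$ have different colors, and the palette of $v$ contains $\mu=2$. This palette omits $\nu$, while the palette of each cubic child of $v$ contains $\nu$.
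3. The multiset $\{1\}+A_f+A_{f'}$ equals either $A$ or $A+\{1,2,3,4\}$. Thus each color in $A$ is used exactly once more in $F_e$ than each color outside $A$.

So the request is met. After the numbers $s(\cdot)$ have been computed, each edge takes constant time. ∎

**Proof of Theorem 3.** We use induction on $k$, and we may assume that $m\ge1$.

Let $k=4$. Discard isolated vertices, and repeatedly identify a leaf of one component with a leaf of another. This gives a tree with the same edges and the same cubic vertices. Root it at a leaf and apply Lemma 3 to the top edge, with any request that satisfies Invariant 1. The result is an equitable coloring of the forest in which adjacent cubic vertices have different palettes.

Now let $k\ge5$. A matching is *induced* if no edge of the forest joins two of its edges. We first partition the edges into five induced matchings by the standard greedy argument (see [5]). Root each component at a leaf and process the edges by increasing depth. Consider an edge $uv$, where $u$ is the parent of $v$. The earlier edges that meet $uv$ or are joined to it by an edge are among the following four: the other child edge at $u$, and the three edges at the parent of $u$. So one of five classes is always available.

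The largest class has at least $\lceil m/5\rceil\ge\lceil m/k\rceil$ edges. Choose a subset $M$ of it with exactly $\lceil m/k\rceil$ edges, and give these edges color $k$. Color $F-M$ with $k-1$ colors by induction. Each of these classes has $\lfloor m/k\rfloor$ or $\lceil m/k\rceil$ edges, so the whole coloring is equitable.

Suppose that a path $u,v,w$ of cubic vertices has equal palettes. If this palette omits $k$, then the three vertices form such a path in $F-M$, contrary to the induction hypothesis. If it contains $k$, then $M$ covers all three vertices. At least one of $uv$ and $vw$ is not in $M$, and that edge joins two edges of $M$. This contradicts the choice of $M$ as an induced matching.

Each of the $k-3$ rounds takes time $O(m)$. ∎

### A.4 Results

**Proof of Theorem 4.** For part 1, apply Theorem 3 to $H$. The resulting coloring satisfies (PC), so its characters define $T$ by Theorem 1. Each color is used at most $\lceil m/k\rceil$ times, so Observation 1 gives the bound on the number of states. Each character can be read off in time $O(n)$.

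For part 2, let $k=\lceil m/(r-1)\rceil$. Since $n\ge3r+1$, we have $m>3(r-1)$, and so $k\ge4$. Moreover, $\lceil m/k\rceil\le r-1$. Part 1 gives $c_r(T)\le k$, and (SSB) gives equality.

For part 3, we have $m\le3(r-1)$, so part 1 with $k=4$ gives $c_r(T)\le4$. Theorem 2 then determines $c_r(T)$.

It remains to test for the coloring in Theorem 2. With the colors $1,2,3$, condition (CC) holds exactly when each cubic vertex can be labeled by a color so that the two ends of every core edge have the same label, and this label differs from the color of the edge. Root $H$ at a leaf and process it from the bottom up. For each edge $e$, store all achievable combinations of:

- the color of $e$;
- the label of its lower end, if that end is cubic;
- the number of edges of each color in $H_e$.

There are $O(n^2)$ combinations per edge, and they are obtained in polynomial time from those of the at most two child edges. The combinations at the top edge decide, for each $k\le3$, whether the required coloring exists. ∎

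**Proof of Theorem 5.** Write $q=\lceil m/(r-1)\rceil$.

*Lower bound.* We have $d_r(n)\ge q$ by (SSB). For $n=4$ and $n=5$, the internal tree is a path with one or two edges, so Lemma 1 gives $d_r(n)\ge g(n)$. For $n\ge6$, some tree has a cubic vertex, so Lemma 1 gives $d_r(n)\ge3$.

For $n=12$, take the tree in which all leaves are at distance three from a central vertex. This vertex has degree three in the core, and this remains true when leaves are repeatedly replaced by cherries. Every coloring of such a tree violates (CC). Hence $d_r(n)\ge4$ for all $n\ge12$ by Theorem 2.

*Upper bound.* Theorem 4(1), with $k=\max\{q,4\}$, gives $d_r(n)\le\max\{q,4\}$. This settles all cases with $n\ge12$ or $q\ge4$. For $n\in\{4,5\}$, give the $m=g(n)$ internal edges different colors and apply Theorem 2.

Finally, let $6\le n\le11$ and $q\le3$. Color $H$ greedily from a root with three colors, and balance the classes by the usual exchange argument [11]. If one class has at least two more edges than another, then some path component of their union has more edges of the larger class. Swapping the two colors on this path decreases the sum of the squared class sizes. We thus reach an equitable coloring, whose classes have at most $\lceil m/3\rceil\le r-1$ edges.

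A core component with $t$ vertices is incident with $2t+1$ edges of $H$. Since $m\le8$, we have $t\le3$. Every core component therefore has at most two edges, so (CC) holds. Theorem 2 gives $d_r(n)\le3$.

*The threshold.* Let $r\ge4$. For $n\ge3r+1$ we have $q\ge4\ge g(n)$, so $d_r(n)=q$. For $n=3r\ge12$ we have $q=3$ and $d_r(n)=4$. Hence $n_r=3r+1$. ∎
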